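\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\norm}[2]{\left\lVert #1\right\rVert_{#2}}

\begin{document}

\title[Sharp metric cotype for the trace class]{A Short Proof of Sharp Metric Cotype for the Schatten Trace Class}
\author{Claude}
\date{Autonomous unpublished manuscript}

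\begin{abstract}
In this paper, we give a short proof of the theorem of Jiao, Luo, and Wu that the trace class $S_1$ has sharp metric cotype $2$. We show that, whenever $n\geq1$, $m\geq2$ is even, and $f:\Z_m^n\to S_1$,
\[
\Bigl(\sum_{j=1}^n\E_x\norm{f(x+\tfrac m2e_j)-f(x)}{1}^2\Bigr)^{1/2}
\leq\bigl(6\sqrt2\,m+4\sqrt n\bigr)
\Bigl(\E_{x,\varepsilon}\norm{f(x+\varepsilon)-f(x)}{1}^2\Bigr)^{1/2},
\]
with $(x,\varepsilon)$ uniform on $\Z_m^n\times\{-1,0,1\}^n$. The original factor was $3\sqrt{70}\,m+6\sqrt n$. The proof stays on the discrete torus and consists of one convex minimization, the triangle inequality in the plane, and a telescoping sum.
\end{abstract}

\subjclass[2020]{Primary 46B07; Secondary 46B85, 47B10}
\keywords{Metric cotype, trace class, median, Ribe program}

\maketitle

\section{Introduction}

Cotype measures how far a Banach space is from containing the cubes $\ell_\infty^n$. For $2\leq q<\infty$, a Banach space $X$ is said to have \emph{(Rademacher) cotype} $q$ when, for some $C<\infty$ and all $x_1,\ldots,x_n\in X$,
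\[
\sum_{j=1}^n\|x_j\|_X^q\leq C^q\,\E_{\delta\in\{-1,1\}^n}\Bigl\|\sum_{j=1}^n\delta_jx_j\Bigr\|_X^q.
\]
By Ribe's theorem \cite{Ribe}, this property is preserved by uniform homeomorphisms, so one expects a description of it in terms of distances alone. Such a description was found by Mendel and Naor \cite{MN}.

\begin{definition}[Mendel--Naor]
Given a metric space $(\mathcal M,d_{\mathcal M})$ and $\Gamma>0$, denote by $m_q(\mathcal M;n,\Gamma)$ the infimum of the even integers $m\geq2$ such that
\begin{equation}\label{eq:cotype}
\sum_{j=1}^n\E_x\,d_{\mathcal M}\bigl(f(x+\tfrac m2e_j),f(x)\bigr)^q
\leq\Gamma^qm^q\,\E_{x,\varepsilon}\,d_{\mathcal M}\bigl(f(x+\varepsilon),f(x)\bigr)^q
\end{equation}
for all $f:\Z_m^n\to\mathcal M$, where $(x,\varepsilon)$ is uniform on $\Z_m^n\times\{-1,0,1\}^n$. The space has \emph{metric cotype} $q$ if, for some $\Gamma$, this quantity is finite for all $n$.
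\end{definition}

For Banach spaces the two notions of cotype agree \cite[Theorem~1.2]{MN}. Applications to coarse and uniform embeddings, however, depend on the size of $m$. Unless $\mathcal M$ is a single point, one has $m_q(\mathcal M;n,\Gamma)\geq n^{1/q}/\Gamma$ \cite[Lemma~2.3]{MN}, and the metric cotype is called \emph{sharp} when this order is attained. The following question is contained in \cite[Section~8]{MN}.

\begin{problem}[Mendel--Naor]
Let $X$ be a Banach space of cotype $q$. Is there $\Gamma$ such that $m_q(X;n,\Gamma)=O(n^{1/q})$?
\end{problem}

The answer is positive for $K$-convex spaces \cite[Theorem~4.1]{MN}, and the bound $O(n^{1+1/q})$ of Giladi, Mendel, and Naor \cite{GMN} holds in general. Eskenazis, Mendel, and Naor \cite{EMN} obtained sharp metric cotype $q$ for $q$-barycentric metric spaces, a nonlinear counterpart of $q$-uniformly convex spaces. The spaces $L_1$ and $S_1$ have cotype $2$ (see \cite{TJ} for the latter), but they are neither $K$-convex nor uniformly convex.

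Both cases were settled recently. Cheng, Wang, and Xiang \cite{CWX} treated $L_1$ by a nonlinear smoothing of cut metrics, and Jiao, Luo, and Wu \cite{JLW} then treated $S_1$. The proof in \cite{JLW}, which is the only earlier one that we know for $S_1$, constructs a symmetric operation on three matrices from a generalized inverse and factors it through the Hilbert--Schmidt class. The mapping $f$ is extended to a continuous torus, the operation is averaged against the kernel of \cite{CWX}, and the derivatives of the average are bounded by means of Fisher information and Bessel's inequality.

Here we give a proof that uses none of these tools. For $f:\Z_m^n\to S_1$, put
\[
\D(f)=\Bigl(\E_{x,\varepsilon}\norm{f(x+\varepsilon)-f(x)}{1}^2\Bigr)^{1/2}.
\]

\begin{theorem}\label{thm:main}
Let $n\geq1$, let $m\geq2$ be even, and let $f:\Z_m^n\to S_1$. Then
\begin{equation}\label{eq:main}
\Bigl(\sum_{j=1}^n\E_x\norm{f(x+\tfrac m2e_j)-f(x)}{1}^2\Bigr)^{1/2}
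\leq\bigl(6\sqrt2\,m+4\sqrt n\bigr)\D(f).
\end{equation}
\end{theorem}

This contains \cite[Theorem~1.3]{JLW}, which is the same inequality for even $m\geq4$ with the larger factor $3\sqrt{70}\,m+6\sqrt n$.

Let us explain the idea. We approximate $f$ by local medians. An ordinary median is unstable: every point of $[-1,1]$ minimizes $\frac12(|z-1|+|z+1|)$. If we allow $z$ to be complex and subtract $\frac12\im z$, then the minimizer moves to $i/\sqrt3$, and the function grows quadratically around it. Accordingly, for a probability measure $\mu$ on self-adjoint matrices, we minimize
\[
Z\longmapsto\int\norm{Z-X}{1}\,d\mu(X)-\tfrac12\im\Tr Z
\]
over \emph{all} complex matrices, and call the real part of a minimizer a \emph{tilted median} of $\mu$. Our main observation, Lemma~\ref{lem:growth}, is that the first-order condition at the minimum already forces quadratic growth, with constants independent of the dimension. We then take tilted medians of $f(x+\varepsilon)$ while revealing the coordinates of $\varepsilon$ one at a time, and the resulting estimates telescope.

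Several ingredients come from earlier work. Comparing $f$ with a smoother approximation is the strategy of \cite{MN}, and nonlinear approximations of median type are used in \cite{CWX,JLW}. Taking conditional barycenters one coordinate at a time is the method of \cite{EMN}, modelled on Pisier's martingale inequality \cite{Pisier}; it also inspired the proof of a different metric inequality for noncommutative $L_1$ in \cite{LWZ}. A telescoping potential centered at the starting point appears, for $\ell_1$ and metric Markov cotype, in \cite{OpenAI}. For scalars, our minimizer is a planar geometric quantile in the sense of Chaudhuri \cite{Chaudhuri}, and its imaginary part plays the role of the scale in Huber's joint estimation of location and scale \cite{Huber}. The reduction to self-adjoint matrices is essentially that of \cite{JLW}.

Section~\ref{sec:prelim} recalls elementary facts about the trace norm. The tilted median is studied in Section~\ref{sec:median} and is used to approximate $f$ in Section~\ref{sec:approx}. Theorem~\ref{thm:main} and the optimality of the scale are deduced in Section~\ref{sec:proof}.

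Throughout, $\Z_m=\Z/m\Z$, the coordinate vectors are $e_1,\ldots,e_n$, and $S_1$ is the space of operators on $\ell_2$ with $\norm{T}{1}=\Tr(T^*T)^{1/2}<\infty$. We write $M_d$ for the complex $d\times d$ matrices, $M_d^{\sa}$ for the self-adjoint ones, and $\norm{\cdot}{\infty}$ for the operator norm. For $T\in M_d$, we put $\re T=(T+T^*)/2$ and $\im T=(T-T^*)/(2i)$.

\section{Preliminaries}\label{sec:prelim}

We regard $M_d$ as a real vector space with the pairing $\langle U,T\rangle=\re\Tr(UT)$. For this pairing the dual of the trace norm is the operator norm, and we have $\norm{UT}{1}\leq\norm{U}{\infty}\norm{T}{1}$; see \cite{Simon}. The only other matrix inequality that we need is an elementary instance of the complex convexity of the trace norm (compare Haagerup's theorem in \cite[Theorem~4.3]{DGT}).

\begin{lemma}\label{lem:plane}
Every $T\in M_d$ satisfies
\begin{equation}\label{eq:plane}
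(\re\Tr T)^2+\norm{\im T}{1}^2\leq\norm{T}{1}^2.
\end{equation}
\end{lemma}

\begin{proof}
Work in an orthonormal basis that diagonalizes $\im T$. The diagonal entries of $T$ are then $\alpha_k+i\beta_k$, where the $\alpha_k$ are real and the $\beta_k$ are the eigenvalues of $\im T$. Pairing $T$ with a diagonal unitary gives $\sum_k|\alpha_k+i\beta_k|\leq\norm{T}{1}$. The vectors $(\alpha_k,|\beta_k|)\in\R^2$ have sum $(\re\Tr T,\norm{\im T}{1})$, so \eqref{eq:plane} follows from the triangle inequality in the plane.
\end{proof}

We also recall that the subdifferential of a finite sum of real-valued convex functions on a finite-dimensional space is the sum of their subdifferentials \cite[Theorem~23.8]{Rockafellar}. As for any norm, the subdifferential of $\norm{\cdot}{1}$ at $T$ is the set of norming functionals, that is, of matrices $U$ with $\norm{U}{\infty}\leq1$ and $\langle U,T\rangle=\norm{T}{1}$.

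\section{The tilted median}\label{sec:median}

In this section we define the tilted median and prove its stability. All measures are finitely supported probability measures on $M_d^{\sa}$. For such a measure $\mu$ and for $Z\in M_d$, set
\[
N_\mu(Z)=\int\norm{Z-X}{1}\,d\mu(X),\qquad
L_\mu(Z)=N_\mu(Z)-\tfrac12\im\Tr Z.
\]
Both quantities are convex in $Z$ and affine in $\mu$. For self-adjoint $X$ we have $\im\Tr Z=\im\Tr(Z-X)\leq\norm{Z-X}{1}$, and therefore
\begin{equation}\label{eq:coercive}
N_\mu(Z)\leq2L_\mu(Z).
\end{equation}
Thus $L_\mu$ is nonnegative and tends to infinity with $\norm{Z}{1}$, so it attains its minimum. For each $\mu$ we fix one minimizer $Z_\mu$, and we define the minimal value and the \emph{tilted median} by
\[
v(\mu)=L_\mu(Z_\mu),\qquad b(\mu)=\re Z_\mu.
\]

\begin{lemma}\label{lem:growth}
For every $\mu$ and every $Z\in M_d$,
\begin{align}
\norm{\re Z-b(\mu)}{1}&\leq2N_\mu(Z),\label{eq:near}\\
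\norm{\re Z-b(\mu)}{1}^2&\leq16\,L_\mu(Z)\bigl(L_\mu(Z)-v(\mu)\bigr).\label{eq:growth}
\end{align}
\end{lemma}

\begin{proof}
Since $\frac12\im\Tr Z=\langle-\frac i2I,Z\rangle$, the minimality of $Z_\mu$ says that $-\frac i2I$ is a subgradient of $N_\mu$ at $Z_\mu$. Hence there are matrices $U_X$, indexed by the support of $\mu$, such that
\[
\norm{U_X}{\infty}\leq1,\qquad
\langle U_X,Z_\mu-X\rangle=\norm{Z_\mu-X}{1},\qquad
\int U_X\,d\mu(X)=-\tfrac i2I.
\]
Put $T(Z)=\int U_X(Z-X)\,d\mu(X)$. These three properties give, respectively,
\[
\norm{T(Z)}{1}\leq N_\mu(Z),\quad
\re\Tr T(Z_\mu)=N_\mu(Z_\mu),\quad
T(Z)=T(Z_\mu)-\tfrac i2(Z-Z_\mu).
\]
By \eqref{eq:plane}, the first two relations force $\im T(Z_\mu)=0$. Writing $\delta=L_\mu(Z)-v(\mu)\geq0$, we obtain from the third that
\begin{align*}
\im T(Z)&=-\tfrac12\bigl(\re Z-b(\mu)\bigr),\\
\re\Tr T(Z)&=N_\mu(Z_\mu)+\tfrac12\im\Tr(Z-Z_\mu)=N_\mu(Z)-\delta.
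\end{align*}
Now \eqref{eq:plane}, applied to $T(Z)$, yields
\[
\tfrac14\norm{\re Z-b(\mu)}{1}^2\leq N_\mu(Z)^2-\bigl(N_\mu(Z)-\delta\bigr)^2.
\]
The right-hand side is at most $N_\mu(Z)^2$, which gives \eqref{eq:near}. By \eqref{eq:coercive}, it is also at most $2N_\mu(Z)\delta\leq4L_\mu(Z)\delta$, which gives \eqref{eq:growth}.
\end{proof}

We next put \eqref{eq:growth} in a form that telescopes. For $A\in M_d^{\sa}$, let
\[
u_A(\mu)=2N_\mu(A)-v(\mu).
\]
Since $v(\mu)\leq L_\mu(A)=N_\mu(A)$, we have
\begin{equation}\label{eq:u}
0\leq v(\mu)\leq u_A(\mu)\leq2N_\mu(A).
\end{equation}

\begin{lemma}\label{lem:mixture}
If $\mu=\frac13(\mu_{-1}+\mu_0+\mu_1)$ and $A\in M_d^{\sa}$, then
\begin{equation}\label{eq:mixture}
\norm{b(\mu_1)-b(\mu_0)}{1}^2
\leq72\Bigl(\frac13\sum_{s=-1}^1u_A(\mu_s)^2-u_A(\mu)^2\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
The numbers $w_s=L_{\mu_s}(Z_\mu)$ have mean $v(\mu)$ and satisfy $w_s\geq v(\mu_s)$. Thus $\eta=v(\mu)-\frac13\sum_sv(\mu_s)$ is nonnegative. Applying \eqref{eq:growth} to each $\mu_s$ with $Z=Z_\mu$, and then the Cauchy--Schwarz inequality, we get
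\begin{align*}
\norm{b(\mu_1)-b(\mu_0)}{1}
&\leq\sum_s\norm{b(\mu)-b(\mu_s)}{1}\\
&\leq4\sum_s\sqrt{w_s\bigl(w_s-v(\mu_s)\bigr)}
\leq12\sqrt{v(\mu)\,\eta}.
\end{align*}
Because $N_\mu(A)$ is affine in $\mu$, the numbers $u_A(\mu_s)$ have mean $u_A(\mu)+\eta$. Hence, by \eqref{eq:u},
\[
\frac13\sum_su_A(\mu_s)^2-u_A(\mu)^2
\geq\bigl(u_A(\mu)+\eta\bigr)^2-u_A(\mu)^2
\geq2v(\mu)\,\eta.
\]
The two estimates together give \eqref{eq:mixture}.
\end{proof}

\section{The discrete approximation}\label{sec:approx}

For each direction $e_j$ we now construct an approximation of $f$ whose increments in that direction are controlled.

\begin{proposition}\label{prop:approx}
For every $f:\Z_m^n\to M_d^{\sa}$ there are $g_1,\ldots,g_n:\Z_m^n\to M_d^{\sa}$ such that, with $y_j=x+\sum_{k\leq j}\varepsilon_ke_k$,
\begin{equation}\label{eq:approx}
\E_{x,\varepsilon}\norm{f(x)-g_j(y_j)}{1}^2\leq4\D(f)^2,\qquad1\leq j\leq n,
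\end{equation}
and
\begin{equation}\label{eq:gradient}
\sum_{j=1}^n\E_x\norm{g_j(x+e_j)-g_j(x)}{1}^2\leq288\,\D(f)^2.
\end{equation}
\end{proposition}

\begin{proof}
For $0\leq j\leq n$ and $y\in\Z_m^n$, let $\mu_{j,y}$ be the law of $f(y+\sum_{k>j}\varepsilon_ke_k)$, and set $g_j(y)=b(\mu_{j,y})$. Then, with $y_0=x$,
\[
N_{\mu_{j,y_j}}(f(x))=\E\bigl[\,\norm{f(x+\varepsilon)-f(x)}{1}\bigm|x,\varepsilon_1,\ldots,\varepsilon_j\bigr].
\]
By Jensen's inequality, this random variable has second moment at most $\D(f)^2$. So \eqref{eq:near} with $Z=f(x)$ proves \eqref{eq:approx}, and \eqref{eq:u} shows that the numbers
\[
a_j=\E_{x,\varepsilon}\bigl[u_{f(x)}(\mu_{j,y_j})^2\bigr],\qquad0\leq j\leq n,
\]
lie in $[0,4\D(f)^2]$.

For $j\geq1$ we have $\mu_{j-1,y}=\frac13\sum_{s=-1}^1\mu_{j,y+se_j}$. Apply Lemma~\ref{lem:mixture} to this decomposition with $y=y_{j-1}$ and $A=f(x)$, and take expectations. The point $y_{j-1}$ is uniform on $\Z_m^n$, and $y_j=y_{j-1}+\varepsilon_je_j$ with $\varepsilon_j$ independent of $(x,y_{j-1})$. We therefore obtain
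\[
\E_x\norm{g_j(x+e_j)-g_j(x)}{1}^2\leq72(a_j-a_{j-1}).
\]
Summation over $j$ gives \eqref{eq:gradient}.
\end{proof}

\section{The metric cotype $2$ inequality at the optimal scale}\label{sec:proof}

The main theorem now follows from the triangle inequality.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
{\bf Step I. Self-adjoint matrices.}
Let $f$ take values in $M_d^{\sa}$, and let $g_j$ and $y_j$ be as in Proposition~\ref{prop:approx}. We write
\begin{align*}
f(x+\tfrac m2e_j)-f(x)
&=\bigl[f(x+\tfrac m2e_j)-g_j(y_j+\tfrac m2e_j)\bigr]+\bigl[g_j(y_j)-f(x)\bigr]\\
&\quad+\sum_{r=0}^{m/2-1}\bigl[g_j(y_j+(r+1)e_j)-g_j(y_j+re_j)\bigr].
\end{align*}
The pairs $(x+\frac m2e_j,\,y_j+\frac m2e_j)$ and $(x,y_j)$ have the same law, so \eqref{eq:approx} applies to both of the first two brackets. Each point $y_j+re_j$ is uniform on $\Z_m^n$. Hence Minkowski's inequality gives
\[
\Bigl(\E_x\norm{f(x+\tfrac m2e_j)-f(x)}{1}^2\Bigr)^{1/2}
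\leq4\D(f)+\frac m2\Bigl(\E_x\norm{g_j(x+e_j)-g_j(x)}{1}^2\Bigr)^{1/2}.
\]
Taking the Euclidean norm over $j$ and using \eqref{eq:gradient} proves \eqref{eq:main}, since $\frac12\sqrt{288}=6\sqrt2$.

{\bf Step II. The trace class.}
For $T\in S_1$, let $T_d\in M_d$ be its upper left $d\times d$ corner, and put
\[
J_d(T)=\frac12\begin{pmatrix}0&T_d\\T_d^*&0\end{pmatrix}\in M_{2d}^{\sa}.
\]
The map $J_d$ is real-linear, and $\norm{J_d(T)}{1}=\norm{T_d}{1}$. Moreover $\norm{T_d}{1}\to\norm{T}{1}$, because taking corners is contractive and the matrices with finitely many nonzero entries are dense in $S_1$. Given $f:\Z_m^n\to S_1$, apply Step~I to $J_d\circ f$ and let $d\to\infty$. Only finitely many distances occur in \eqref{eq:main}, so the inequality passes to the limit.
\end{proof}

Finally, we recover the optimal scale found in \cite{JLW}, with the constant $13$ in place of $32$.

\begin{corollary}
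For $\mathcal M=S_1$ and $q=2$, inequality \eqref{eq:cotype} holds with $\Gamma=13$ for every even $m\geq\sqrt n$. Conversely, if it holds for given $\Gamma,m,n$ and all $f$, then $m\geq\sqrt n/(\Gamma\sqrt{1-3^{-n}})$. In particular,
\[
\frac{\sqrt n}{13}\leq m_2(S_1;n,13)\leq2\sqrt n.
\]
\end{corollary}

\begin{proof}
The upper bounds follow from Theorem~\ref{thm:main}, since $6\sqrt2+4<13$ and $[\sqrt n,2\sqrt n]$ contains an even integer. For the converse we repeat the test of \cite[Lemma~2.3]{MN}. Choose the values of $f$ independently and uniformly from two points at distance $1$. Averaging \eqref{eq:cotype} over this choice gives $n/2\leq\Gamma^2m^2(1-3^{-n})/2$.
\end{proof}

\end{document}
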